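\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}
{\hfill$\Box$\par\medskip}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm(\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\prob}{\mathbf P}
\newcommand{\expe}{\mathbf E}
\newcommand{\leb}{{\mathcal L}}
\newcommand{\var}{\operatorname{Var}}

\title{Critical Exponents for the Stable Marriage of Poisson and
Lebesgue with Random Appetites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the points of a Poisson process in $\rd$ independent appetites,
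distributed as $\alpha$, and share out $\rd$ among them by the
Gale--Shapley stable allocation. Let $X$ be the distance from a
typical site to the point that receives it.

We prove that at criticality, in every dimension and for every law of
$\alpha$, the moment $\expe X^q$ is comparable to
$\int_0^\infty\prob(\alpha>t)^{1-q/d}\,dt$ for $0<q<d/2$. The critical
exponent is therefore exactly $d(1-1/\beta)$ if $\alpha$ has tail
index $\beta\le2$. In particular it is $d/2$ for a dense set of laws
of finite variance. For Pareto-type appetites with $1<\beta<2$ we
obtain matching upper and lower bounds uniformly across the phase
transition, and identify the correlation length. For constant appetite
in $d\geq3$ we show only that the exponent is at least $d/2$.
\end{abstract}

\section{Introduction}

We study the stable allocation of Hoffman, Holroyd and Peres
\cite{hhp}, allowing different centers to want different amounts of
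space. Fix $d\geq1$. Points of $\rd$ are {\bf sites}. Euclidean
distance, volume and open balls are denoted by $|x-y|$, $\leb$ and
$B(x,r)$, and $\kappa=\leb B(0,1)$. A {\bf configuration} $\omega$
consists of a locally finite set $\Xi\subset\rd$ of {\bf centers} and
an {\bf appetite} $\alpha_\xi\in(0,\infty)$ for each $\xi\in\Xi$. An
{\bf allocation} is a measurable map $\psi$ into $\Xi\cup\{\infty\}$,
defined outside a null set of sites, for which each {\bf territory}
$\psi^{-1}(\xi)$ has volume at most $\alpha_\xi$. When equality holds,
$\xi$ is {\bf sated}. When $\psi(x)=\infty$, the site $x$ is {\bf
unclaimed}, and we put $|x-\psi(x)|=\infty$.

\paragraph{Definition of stability.}
As in the marriage problem of Gale and Shapley \cite{gs}, we forbid
pairs that would both gain by being matched. A site $x$ {\bf desires}
those centers $\xi$ with $|x-\xi|<|x-\psi(x)|$. An unsated center {\bf
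covets} every site, and a sated one covets the sites that are closer
to it than some point of its territory. We call $\psi$ {\bf stable} if
no site is coveted by a center that it desires. \hfill$\Diamond$

\medskip
From now on the centers form a Poisson process of intensity $\lambda$,
and their appetites are independent copies of a random variable
$\alpha>0$ with $\expe\alpha=1$. Almost surely there is a stable
allocation $\Psi$, unique up to null sets, and it has three phases.
\begin{mylist}
\item {\bf Subcritical}, $\lambda<1$: every center is sated, and a
positive fraction of space is unclaimed.
\item {\bf Critical}, $\lambda=1$: every center is sated, and the
unclaimed set is null.
\item {\bf Supercritical}, $\lambda>1$: some centers are unsated, and
the unclaimed set is null.
\end{mylist}
See \cite[Theorems 1, 3 and 4]{hhp} for constant appetite and
\cite[Theorems 1.1 and 1.2]{dp} for random appetites. We are
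interested in the distance
$$X=|\Psi(0)|.$$
On the event $X<\infty$ we also consider the {\bf radius} $Y$ of the
territory containing the origin, that is, the essential supremum of
the distances from its sites to its center.

The model is expected to behave like a critical phenomenon, with a
power law for $X$ at $\lambda=1$. Finding that power is the first open
problem in \cite{hhp2}. For constant appetite, the critical model has
$\expe X^{d/2}=\infty$ in $d=1,2$ and $\expe X^d=\infty$ in $d\ge3$
\cite[Theorem 7]{hhp}. The paper \cite{hhp2} gives a finite moment of
order $1/18$ in $d=1$, and exponential bounds away from criticality.
Holroyd, Pemantle, Peres and Schramm \cite{hpps} proved
$\prob(X>r)\le Cr^{-s(d)}$ with $s(d)\in(0,1)$, where $s(1)=1/2$ is
sharp, $s(2)=0.496\ldots$ and $s(3)=0.449\ldots$. For random appetites
of finite variance, D\'\i az Pach\'on \cite{dp} proved polynomial
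upper bounds when $\lambda\neq1$.

Our first result determines all critical moments of order below $d/2$,
for every appetite law.

\begin{thm}[critical moments]\label{moments}
Let $\lambda=1$. For $0<q<d/2$ there are $c,C\in(0,\infty)$, depending
only on $d$ and $q$, such that
$$c\int_0^\infty\prob(\alpha>t)^{1-q/d}\,dt\;\le\;\expe X^q\;\le\;
C\int_0^\infty\prob(\alpha>t)^{1-q/d}\,dt.$$
The first inequality holds for all $0<q<d$.
\end{thm}

Define the {\bf tail index} $\beta=\sup\{b:\expe\alpha^b<\infty\}$
and, for $\lambda=1$, the {\bf critical exponent}
$\gamma=\sup\{q\ge0:\expe X^q<\infty\}$.

\begin{cor}[critical exponent]\label{exponent}
Let $\lambda=1$ and $d\geq1$.
\begin{mylist}
\item If $\beta\le2$ then $\gamma=d(1-1/\beta)$.
\item If $\expe\alpha^2<\infty$ then $\prob(X>r)\le Cr^{-d/2}$ for all
$r>0$. If in addition
$\liminf_{t\to\infty}(t\log t)^2\,\prob(\alpha>t)>0$, then
$\expe X^{d/2}=\infty$ and
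$$\prob(X>r)\geq c\,r^{-d/2}(\log r)^{-2}\qquad\text{for }r\geq2.$$
\end{mylist}
\end{cor}

Here and below, $c$ and $C$ are positive finite constants that may
depend on $d$ and the law of $\alpha$, but not on $r$ or $\lambda$. We
write $f\asymp g$ for $cg\le f\le Cg$. For Pareto-type appetites we
can follow the tail through the whole transition.

\begin{thm}[near-critical tails]\label{near}
Suppose that $\prob(\alpha>t)\asymp t^{-\beta}$ for $t\geq1$, where
$1<\beta<2$. Put $\gamma=d(1-1/\beta)$ and
$\ell=|\lambda-1|^{-1/\gamma}$. The following hold for all
$\lambda\in[1/2,2]$ and $r\geq1$.
\begin{mylist}
\item If $\lambda=1$ then
$\prob(X>r)\asymp\prob(Y>r)\asymp r^{-\gamma}$.
\item If $\lambda<1$ then
$$\prob(r<X<\infty)\asymp\prob(X<\infty,\,Y>r)\asymp
r^{-\gamma}\,(1+r/\ell)^{-\gamma(\beta-1)}.$$
\item If $\lambda>1$ then
$$c\,r^{-\gamma}e^{-C(r/\ell)^d}\le\prob(X>r)\le
C\,r^{-\gamma}e^{-c(r/\ell)^d}.$$
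\end{mylist}
\end{thm}

Thus $\ell$ is the correlation length on both sides: it is the scale
at which the tail departs from the critical power law.

\paragraph{Remarks.}
We know of no earlier determination of the critical exponent in
dimension $d\geq3$, for any appetite law. We have not settled the case
of constant appetite, which is the one asked about in \cite{hhp2}.
There, Corollary \ref{exponent}(ii) and the lower bounds of \cite{hhp}
give $\gamma=d/2$ for $d\le2$, but only $d/2\le\gamma\le d$ for
$d\geq3$.

The value $d/2$ does occur arbitrarily close to that case. Let
$\alpha'>0$ have mean $1$ and tail comparable to $(t\log t)^{-2}$ at
infinity; its variance is finite. If $\alpha$ is any appetite of
finite variance, independent of $\alpha'$, then
$(1-\delta)\alpha+\delta\alpha'$ satisfies both hypotheses of
Corollary \ref{exponent}(ii) for every $\delta\in(0,1)$. So appetites
with $\gamma=d/2$ are dense in the $L^2$ sense. If the exponent is the
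same for all laws of finite variance, it must be $d/2$.

The results above rest on two inequalities that hold in all phases. Put
$$\Phi(\theta)=\theta-\lambda\expe(1-e^{-\theta\alpha}),\qquad
V(r)=\kappa\,\expe(X\wedge r)^d=\int_{B(0,r)}\prob(X>|x|)\,dx .$$

\begin{thm}[general bounds]\label{general}
Let $\lambda,r,\theta>0$ and $v=(r/\sqrt d)^d$. Then
\begin{mylist}
\item $\prob(X>r)\le e^{v\Phi(\theta)-1}/(\theta v)$;
\item $\prob(X>r)\geq1-\lambda+\lambda\,\expe(\alpha-V(r))_+$.
\end{mylist}
\end{thm}

Both concern the appetite and the sites that remain after all
allocations of length at most $r$ have been made. Stability keeps
these two remainders at distance at least $r$ from each other, a fact
already exploited in \cite{hhp2,hpps}. Their size is thus governed by
the fluctuations of their difference, as for the segregated phase of
two-type annihilation \cite{bl}. For (i) we show that the Laplace
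transform of this difference is at most its initial value. The proof
combines the monotonicity of \cite{hhp} with a supermultiplicativity
argument of a kind familiar from percolation. Part (ii) is a
quantitative form of the insertion argument behind Theorems 6 and 7 of
\cite{hhp}. It turns an upper bound on the tail into a lower bound,
and for heavy-tailed appetites the two meet.

We use two standard facts about Poisson processes
\cite[Theorems 4.1 and 20.4]{lp}. The Mecke formula expresses the
expectation of a sum over centers as an integral, against the
intensity measure, over one inserted center. The Harris--FKG
inequality says that bounded decreasing functions of the configuration
have non-negative covariance.

\section{Residual Appetite}

In this section we set up the signed measure used in all the proofs.
Write $\omega\le\omega'$ if each center of $\omega$ is a center of
$\omega'$, with at least the same appetite. Given numbers
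$R(\xi)\in[0,\infty]$ for $\xi\in\Xi$, define
\begin{align*}
X(x)&=\min\{|x-\xi|:\ \xi\in\Xi,\ |x-\xi|<R(\xi)\},\\
D(z,r)&=\leb\{x\in B(z,r):\ X(x)\geq|x-z|\},
\end{align*}
where $\min\emptyset=\infty$. We call $D(z,r)$ the {\bf demand} for
the location $z$. It is continuous and non-decreasing in $r$.

\begin{prop}[construction and monotonicity]\label{construct}
The numbers $R(\xi)$ can be chosen, as measurable and
translation-equivariant functions of $\omega$, so that the following
hold.
\begin{mylist}
\item $R(\xi)=\inf\{r:D(\xi,r)\geq\alpha_\xi\}$.
\item Sending each site $x$ to the center attaining $X(x)$, or to
$\infty$ if there is none, gives a stable allocation. The territory of
$\xi$ lies in $B(\xi,R(\xi))$, and its part in $B(\xi,r)$ has volume
$\alpha_\xi\wedge D(\xi,r)$.
\item $X(x)$ and $D(z,r)$ are decreasing functions of $\omega$.
\end{mylist}
\end{prop}

This is the center-optimal Gale--Shapley algorithm of \cite{hhp},
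together with the monotonicity in Propositions 21 and 22 there,
adapted to unequal appetites. We postpone the proof to Section
\ref{sec:construct}. We take $\Psi$ to be this allocation, so that
$X=X(0)$.

The {\bf residual appetite} of $\xi$ at radius $r$ is
$h_r(\xi)=(\alpha_\xi-D(\xi,r))_+$. It is positive exactly when
$R(\xi)>r$. For bounded Borel sets $A$ let
$$\mu_r(A)=\sum_{\xi\in\Xi\cap A}h_r(\xi)-\leb\{x\in A:X(x)>r\},
\qquad \mu_0(A)=\sum_{\xi\in\Xi\cap A}\alpha_\xi-\leb A .$$
By an {\bf $r$-cube} we mean a translate of $[0,r/\sqrt d)^d$.

\begin{lemma}[residual measure]\label{residual}
For every configuration and every $r>0$:
\begin{mylist}
\item $\mu_r(A)$ and $\sum_{\xi\in\Xi\cap A}h_r(\xi)$ are increasing
functions of $\omega$;
\item for each cube $K$ we have
$|\mu_r(K)-\mu_0(K)|\le\leb\{x:\operatorname{dist}(x,\partial K)\le
r\}$;
\item for each $r$-cube $Q$, the positive and negative parts of the
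number $\mu_r(Q)$ are
$$\mu_r(Q)_+=\sum_{\xi\in\Xi\cap Q}h_r(\xi),\qquad
\mu_r(Q)_-=\leb\{x\in Q:X(x)>r\}.$$
\end{mylist}
\end{lemma}

\begin{pf}
Part (i) follows from Proposition \ref{construct}(iii). By Proposition
\ref{construct}(ii),
$$\mu_r(K)-\mu_0(K)=\leb\{x:X(x)\le r,\ x\in K\}
-\leb\{x:X(x)\le r,\ \Psi(x)\in K\}.$$
A site in exactly one of these two sets is within distance $r$ of
$\partial K$, which gives (ii). Finally, suppose that some center
$\xi\in Q$ has $h_r(\xi)>0$. Every $x\in Q$ then satisfies
$|x-\xi|<r<R(\xi)$, so $X(x)<r$. Hence at least one of the two terms
defining $\mu_r(Q)$ vanishes.
\end{pf}

\section{Upper Bound}

We deduce Theorem \ref{general}(i) from the following comparison
between $\mu_r$ and $\mu_0$. Since we shall later discard the largest
appetites, we state it for a general intensity measure.

\begin{prop}[fluctuations do not grow]\label{compare}
Let $\nu$ be a finite measure on $(0,\infty)$ with
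$m=\int a\,\nu(da)<\infty$, and let the pairs $(\xi,\alpha_\xi)$ form
a Poisson process with intensity $\leb\times\nu$. Let $r>0$, let $Q$
be a half-open cube of volume $v$, and put $Z=\mu_r(Q)$. Then
$\expe Z=(m-1)v$, and for all $\theta>0$,
\begin{equation}\label{laplace}
\log\expe e^{-\theta Z}\le
v\Big(\theta-\int(1-e^{-\theta a})\,\nu(da)\Big).
\end{equation}
If $\nu$ has bounded support then also
$\var Z\le v\int a^2\,\nu(da)$.
\end{prop}

\begin{pfof}{Theorem \ref{general}(i)}
Let $\nu$ be $\lambda$ times the law of $\alpha$, and let $Q$ be an
$r$-cube. Lemma \ref{residual}(iii) gives $\expe Z_-=v\,\prob(X>r)$.
Now use $z_-\le e^{-\theta z-1}/\theta$ and \eqref{laplace}.
\end{pfof}

\begin{pfof}{Proposition \ref{compare}}
Assemble $n^d$ disjoint translates $Q_i$ of $Q$ into a cube $K_n$. By
Lemma \ref{residual}(ii) there are deterministic numbers
$b_n=O(n^{d-1})$ such that $|\mu_r(K_n)-\mu_0(K_n)|\le b_n$. Taking
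expectations and dividing by $n^d$ gives $\expe Z=(m-1)v$.

The variables $e^{-\theta\mu_r(Q_i)}$ are positive and bounded by
$e^{\theta v}$. They are decreasing by Lemma \ref{residual}(i), and so
are their products. Repeated use of the Harris--FKG inequality yields
$$\big(\expe e^{-\theta Z}\big)^{n^d}\le\expe e^{-\theta\mu_r(K_n)}
\le e^{\theta b_n}\,\expe e^{-\theta\mu_0(K_n)}.$$
The total appetite in $K_n$ is compound Poisson, so the logarithm of
the last expectation is $n^d$ times the right side of \eqref{laplace}.
Take logarithms, divide by $n^d$, and let $n\to\infty$ with $\theta$
fixed. This proves \eqref{laplace}.

If $\nu$ has bounded support then $Z$ has all exponential moments,
because it lies between $-v$ and the total appetite in $Q$. The two
sides of \eqref{laplace} have the same value and first derivative at
$\theta=0$. Their second derivatives there are therefore ordered,
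which is the variance bound.
\end{pfof}

\section{Lower Bound}

In this section we prove Theorem \ref{general}(ii), along with a
companion statement for the radius. Let $u(r)$ be the expected total
residual appetite, at radius $r$, of the centers in a unit cube. The
formula for the mean in Proposition \ref{compare} reads
\begin{equation}\label{balance}
\prob(X>r)=1-\lambda+u(r).
\end{equation}
Fix $r$, and let $D^a$ be the value of $D(0,r)$ after a center of
appetite $a$ has been inserted at the origin. By the Mecke formula,
\begin{equation}\label{mecke}
u(r)=\lambda\,\expe(\alpha-D^\alpha)_+ ,
\end{equation}
where $\alpha$ is independent of the original configuration $\omega$.

\begin{pfof}{Theorem \ref{general}(ii)}
By Proposition \ref{construct}(iii), $D^\alpha$ is at most the demand
$D(0,r)$ in $\omega$. The latter is independent of $\alpha$ and has
mean $V(r)$, by translation invariance. Conditioning on $\alpha$ in
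\eqref{mecke} and applying Jensen's inequality gives
$u(r)\geq\lambda\expe(\alpha-V(r))_+$. Now use \eqref{balance}.
\end{pfof}

\begin{lemma}[radius comparison]\label{radius}
Suppose that $\expe(\alpha;\,\alpha\geq t)\le A\,\expe(\alpha-t)_+$
for some constant $A$ and all $t\geq0$. Then
$\prob(X<\infty,\,Y>r)\le A\,u(r)$ for all $r>0$.
\end{lemma}

\begin{pf}
Let $T=\inf\{a>0:D^a<a\}$. This is a function of $\omega$, and
$T\le\kappa r^d$. Since $D^a$ is non-increasing in $a$, we have
$D^a\le T$ for every $a>T$. So \eqref{mecke} gives
$u(r)\geq\lambda\expe(\alpha-T)_+$.

If $X<\infty$ and $Y>r$ then the center $\xi=\Psi(0)$ has $R(\xi)>r$.
By the mass-transport principle \cite[Lemma 17]{hhp}, the probability
of being allocated to such a center equals the expected total volume
of the territories of such centers in a unit cube. The Mecke formula
bounds this by
$$\lambda\,\expe(\alpha;\,D^\alpha<\alpha)\le
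\lambda\,\expe(\alpha;\,\alpha\geq T)\le
A\lambda\,\expe(\alpha-T)_+ ,$$
where the last step uses the independence of $\alpha$ and $T$.
\end{pf}

\section{Critical Moments}

Throughout this section $\lambda=1$, so that
$\Phi(\theta)=\expe(e^{-\theta\alpha}-1+\theta\alpha)$.

\begin{pfof}{Theorem \ref{moments}}
Put $s=q/d\in(0,1)$. For any non-negative measurable $g$ on
$(0,\infty)$, Fubini's theorem gives
\begin{equation}\label{layers}
\int_0^\infty g(t)^{1-s}\,dt
=(1-s)\int_0^\infty v^{s-2}\,\leb\{t>0:g(t)>1/v\}\,dv .
\end{equation}

\noindent{\bf Lower bound.}
Let $W(v)=\expe(\kappa X^d\wedge v)$, which is positive for $v>0$. If
$v=\kappa r^d$ then $W(v)=V(r)$, and Theorem \ref{general}(ii) gives
$$\frac{W(v)}v\geq\prob(X>r)\geq\expe(\alpha-W(v))_+
\geq W(v)\,\prob(\alpha>2W(v)).$$
Hence $\prob(\alpha>t)>1/v$ forces $t<2W(v)$. By \eqref{layers},
$$\int_0^\infty\prob(\alpha>t)^{1-s}\,dt\le
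2(1-s)\int_0^\infty v^{s-2}\,W(v)\,dv
=\frac{2\kappa^s}{s}\,\expe X^q .$$

\noindent{\bf Upper bound.}
Now let $s<1/2$ and $r=\sqrt d\,v^{1/d}$. Theorem \ref{general}(i)
gives $v\,\prob(X>r)\le t$ whenever $\Phi(1/t)\le1/v$. Therefore
$$v\,\prob(X>r)\le\leb\{t>0:\Phi(1/t)>1/v\},$$
and by \eqref{layers},
$$\expe X^q=d^{q/2}s\int_0^\infty v^{s-1}\,
\prob\big(X>\sqrt d\,v^{1/d}\big)\,dv
\le\frac{d^{q/2}s}{1-s}\int_0^\infty\Phi(1/t)^{1-s}\,dt .$$
Put $P_j=\prob(\alpha>2^j)$ for $j\in\mathbb Z$. Since
$e^{-y}-1+y\le y\wedge y^2$ for $y\geq0$, splitting according to
$\alpha\in(2^j,2^{j+1}]$ shows that
$$\Phi(1/t)\le4\sum_jP_j\,(2^{j-k}\wedge4^{j-k})
\qquad\text{for }t\in[2^k,2^{k+1}).$$
The function $y\mapsto y^{1-s}$ is subadditive. Summing over $k$ and
writing $i=k-j$, we obtain
$$\int_0^\infty\Phi(1/t)^{1-s}\,dt\le
4\Big(\sum_{i<0}2^{is}+\sum_{i\geq0}2^{i(2s-1)}\Big)
\sum_j2^jP_j^{1-s}.$$
The bracket is finite because $0<s<1/2$, and the last sum is at most
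$2\int_0^\infty\prob(\alpha>t)^{1-s}\,dt$.
\end{pfof}

\begin{pfof}{Corollary \ref{exponent}}
For $0<q<d$ define $b$ by $1/b=1-q/d$, and let
$I=\int_0^\infty\prob(\alpha>t)^{1/b}\,dt$. If $b<\beta$ then
$I<\infty$ by Markov's inequality. If $I<\infty$ then
$\prob(\alpha>t)\le(I/t)^b$, so $b\le\beta$. Since
$d(1-1/\beta)\le d/2$, Theorem \ref{moments} gives (i).

For (ii), we have $\Phi(\theta)\le\theta^2\expe\alpha^2$. Theorem
\ref{general}(i) with $\theta=v^{-1/2}$ gives
$\prob(X>r)\le Cr^{-d/2}$, and hence $V(r)\le Cr^{d/2}$. Under the
additional hypothesis, Theorem \ref{general}(ii) then gives
$$\prob(X>r)\geq\expe(\alpha-Cr^{d/2})_+\geq
c\,r^{-d/2}(\log r)^{-2}\qquad\text{for }r\geq2 .$$
Also $\int_0^\infty\prob(\alpha>t)^{1/2}\,dt=\infty$, so
$\expe X^{d/2}=\infty$ by the last assertion of Theorem \ref{moments}.
\end{pfof}

\section{Critical and Subcritical Tails}

In this section and the next we assume the hypotheses of Theorem
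\ref{near}, and write $\epsilon=|\lambda-1|=\ell^{-\gamma}$. Note that
$d-\gamma=d/\beta$. Integrating the tail of $\alpha$ gives, for
$t\geq0$ and $\theta>0$,
\begin{gather}
\expe(\alpha-t)_+\asymp\expe(\alpha;\,\alpha>t)\asymp
\expe(\alpha;\,\alpha\geq t)\asymp(1+t)^{1-\beta},\label{big}\\
\expe(\alpha^2;\,\alpha\le t)\le Ct^{2-\beta},\qquad
\expe(e^{-\theta\alpha}-1+\theta\alpha)\le C\theta^\beta.\label{small}
\end{gather}

\begin{pfof}{Theorem \ref{near}(i),(ii)}
Let $1/2\le\lambda\le1$ and $r\geq1$, and put
$$M=\epsilon r^d+r^{d/\beta},\qquad\text{so that}\qquad
M^{1-\beta}=r^{-\gamma}(1+\epsilon r^\gamma)^{1-\beta}.$$
It suffices to prove that
\begin{equation}\label{goal}
u(r)\asymp M^{1-\beta}.
\end{equation}
Indeed, $u(r)$ then tends to $0$, so \eqref{balance} gives
$\prob(X=\infty)=\epsilon$ and $\prob(r<X<\infty)=u(r)$. The
statements about $Y$ follow from \eqref{big} and Lemma \ref{radius},
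since $X\le Y$ almost surely on the event $X<\infty$.

Let $Q$ be an $r$-cube, of volume $v\asymp r^d$. Let $Z=\mu_r(Q)$, and
let $Z'$ be the same quantity for the configuration from which all
centers of appetite greater than $M$ have been deleted. Lemma
\ref{residual}(i) gives $Z'\le Z$. Put
$\tau=\lambda\expe(\alpha;\,\alpha>M)\asymp M^{1-\beta}$. By
Proposition \ref{compare} and \eqref{small},
$$\expe Z=-\epsilon v,\qquad\expe Z'=-(\epsilon+\tau)v,\qquad
\var Z'\le CvM^{2-\beta}.$$
We apply the inequality $z_+\le(z+y)^2/(4y)$ to $Z'$, with
$y=(\epsilon+\tau)v$. Together with Lemma \ref{residual}(iii), it
gives
$$u(r)=\frac{\expe Z_+}v\le\frac{\expe(Z-Z')+\expe Z'_+}v
\le\tau+\frac{CM^{2-\beta}}{(\epsilon+\tau)r^d}.$$
If $\epsilon r^d\geq r^{d/\beta}$ then $\epsilon r^d\geq M/2$.
Otherwise $r^d\geq(M/2)^\beta$, and so $\tau r^d\geq cM$. In both
cases the last denominator is at least $cM$. This proves the upper
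bound in \eqref{goal}.

Since $u\le1$, it follows that
$\prob(X>t)\le\epsilon+Ct^{-\gamma}$ for all $t>0$. As $\gamma<d$,
integration gives $V(r)\le CM$. By Theorem \ref{general}(ii),
\eqref{balance} and \eqref{big},
$$u(r)\geq\lambda\,\expe(\alpha-CM)_+\geq cM^{1-\beta},$$
which is the lower bound in \eqref{goal}.
\end{pfof}

\section{Supercritical Tails}

\begin{pfof}{Theorem \ref{near}(iii)}
Let $1<\lambda\le2$. By \eqref{small} there is a constant $K$ such
that
\begin{equation}\label{phi}
\Phi(\theta)\le-\epsilon\theta+K\theta^\beta
\qquad\text{for all }\theta>0.
\end{equation}

\noindent{\bf Upper bound.}
Let $r>0$ and $v=(r/\sqrt d)^d$. Put
$\theta_0=(\epsilon/2K)^{1/(\beta-1)}$, so that
$\theta_0^\beta\asymp\ell^{-d}$, and take
$\theta=\theta_0\vee v^{-1/\beta}$. If $\theta=\theta_0$ then
$v\Phi(\theta)\le-Kv\theta_0^\beta$. Otherwise $v\theta_0^\beta<1$ and
$v\Phi(\theta)\le K$. In both cases
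$v\Phi(\theta)\le2K-Kv\theta_0^\beta$. Since
$1/(\theta v)\le v^{1/\beta-1}$, Theorem \ref{general}(i) gives the
required upper bound, for all $r>0$.

\medskip\noindent{\bf Lower bound.}
The upper bound implies $V(r)\le Cr^{d/\beta}$. By Theorem
\ref{general}(ii) and \eqref{big}, there is therefore a constant $c_1$
with $\prob(X>r)\geq2c_1r^{-\gamma}-\epsilon$ for $r\geq1$. Put
$t=c_1^{1/\gamma}\ell$. Then
\begin{equation}\label{window}
\prob(X>r)\geq c_1r^{-\gamma}\qquad\text{for }1\le r\le t .
\end{equation}
If $t<1$ then $\ell\le C$. In that case it is enough to note that
$X>r$ whenever the closed ball $\overline{B(0,r)}$ contains no center,
which has probability at least $e^{-2\kappa r^d}$. It remains to treat
$r>t\geq1$.

Call a $t$-cube {\bf quiet} if none of its centers has $R(\xi)>t$. By
Lemma \ref{residual}(i) this is a decreasing event. Let $Q$ be a
$t$-cube, now writing $v$ for its volume, and let $Z=\mu_t(Q)$. Lemma
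\ref{residual}(iii) shows that $Q$ is quiet if $Z<0$. With
\eqref{window} it also gives $\expe Z_-\geq cv^{1/\beta}$. On the
other hand $(z_-)^2\le\theta^{-2}e^{-\theta z}$, so \eqref{laplace}
and \eqref{phi} with $\theta=v^{-1/\beta}$ give
$\expe[(Z_-)^2]\le e^Kv^{2/\beta}$. By the Cauchy--Schwarz inequality,
$$\prob(Q\text{ is quiet})\geq
\frac{(\expe Z_-)^2}{\expe[(Z_-)^2]}\geq c_2>0 .$$

Cover $\overline{B(0,r)}$ by $N\le C(r/t)^d$ of the $t$-cubes. Suppose
that they are all quiet and that $X>t$. If the origin is allocated to
$\xi$, then $R(\xi)>|\xi|>t$, so $\xi$ lies in none of the cubes.
Hence $X>r$. The event $X>t$ is also decreasing, so the Harris--FKG
inequality and \eqref{window} give
$$\prob(X>r)\geq c_1t^{-\gamma}c_2^N\geq
c_1r^{-\gamma}e^{-C(r/\ell)^d}.$$
\end{pfof}

\section{Proof of the Monotonicity Result}\label{sec:construct}

\begin{pfof}{Proposition \ref{construct}}
For $\rho:\Xi\to[0,\infty]$ and $\xi\in\Xi$, let $A_\xi(\rho)$ be the
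set of sites $x$ for which no center $\eta$ satisfies
$|x-\eta|<|x-\xi|\wedge\rho(\eta)$. Define
$$(\Gamma\rho)(\xi)=\inf\big\{r:\
\leb\big(A_\xi(\rho)\cap B(\xi,r)\big)\geq\alpha_\xi\big\}.$$
Enlarging $\rho$ shrinks each $A_\xi(\rho)$, so $\Gamma$ preserves
order. The functions $\rho_0=0$ and $\rho_{n+1}=\Gamma\rho_n$
therefore increase to a limit $R$, which is measurable and equivariant
and satisfies $R\le\Gamma R$. If $R(\xi)<\infty$, then
$A_\xi(\rho_n)\cap B(\xi,R(\xi))$ has volume at least $\alpha_\xi$ for
every $n$. These sets decrease to $A_\xi(R)\cap B(\xi,R(\xi))$, so
$(\Gamma R)(\xi)\le R(\xi)$. Thus $\Gamma R=R$. Since
$A_\xi(R)=\{x:X(x)\geq|x-\xi|\}$, this is (i).

For (ii), discard the null set of sites equidistant from two centers.
The territory of $\xi$ is then $A_\xi(R)\cap B(\xi,R(\xi))$. Its part
in $B(\xi,r)$ has volume $D(\xi,r\wedge R(\xi))$, which equals
$\alpha_\xi\wedge D(\xi,r)$ by (i) and the continuity of
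$D(\xi,\cdot)$. Suppose that $x$ desires $\xi$. Then $|x-\xi|<X(x)$,
which forces $R(\xi)\le|x-\xi|$. So $\xi$ is sated, and its whole
territory is closer to it than $x$ is. Hence $\xi$ does not covet $x$,
and the allocation is stable.

Finally let $\omega\le\omega'$, and mark the objects belonging to
$\omega'$ with primes. If $\rho_n\le\rho'_n$ on $\Xi$, then
$A'_\xi(\rho'_n)\subseteq A_\xi(\rho_n)$ for each $\xi\in\Xi$. As
$\alpha_\xi\le\alpha'_\xi$, it follows that
$\rho_{n+1}\le\rho'_{n+1}$ on $\Xi$. By induction $R\le R'$ on $\Xi$.
The minimum defining $X'(x)$ is thus taken over a larger set than the
one defining $X(x)$. So $X'\le X$, and consequently $D'\le D$.
\end{pfof}

\section*{Open Problems}

\begin{mylist}
\item {\bf Light-tailed appetites.} Is $\gamma=d/2$ when $d\geq3$ and
$\beta>2$, and in particular for constant appetite? Theorem
\ref{moments} gives $d/2\le\gamma\le d(1-1/\beta)$ for
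$2<\beta<\infty$. Our lower bound follows a surplus of appetite held
by one center. A Gaussian surplus is spread over many centers, and one
would have to show that it is not carried far away by chains of short
allocations.

\item {\bf Scaling limit.} If $t^\beta\prob(\alpha>t)$ has a positive
limit, where $1<\beta<2$, does $r^\gamma\prob(X>r)$ converge at
criticality? Do the rescaled measures $\mu_r$ converge in law?

\item {\bf A typical center.} The radius $Y$ belongs to a territory
sampled in proportion to its volume. Under the hypotheses of Theorem
\ref{near}, what is the critical exponent for the radius of a center
sampled without this bias?
\end{mylist}

\end{document}
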